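\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\pa{\partial}
\newcommand\db{\overline{\partial}}
\newcommand\ii{\sqrt{-1}\,}
\newcommand\bX{\overline{X}}
\newcommand\bD{\overline{D}}
\newcommand\bY{\overline{Y}}
\newcommand\bZ{\overline{Z}}
\newcommand\bS{\overline{S}}
\newcommand\tOm{\widetilde{\Omega}}
\newcommand\Cfc{\mathcal{C}^{\infty}_{\mathrm{fc}}}
\newcommand\bO{\mathbf{O}}
\newcommand\bbE{\mathbb{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\hv{\widehat{v}}
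\newcommand\tr{\operatorname{tr}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[K\"ahler-Einstein asymptotics along normal crossings]{Asymptotics of complete K\"ahler-Einstein metrics along divisors with normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the complement of a simple normal crossing divisor $\bD$ in a projective manifold $\bX$ with $K_{\bX}+[\bD]$ ample. Rochon and Zhang proved that the potential of the complete K\"ahler-Einstein metric of $X$ is polyhomogeneous when $\bD$ is smooth, and they expected this to persist when $\bD$ has crossings. We show that it does not. For instance, whenever $\bX=\mathbb{CP}_n$, $n\ge2$, and $\bD$ is reducible, the expansion in powers and logarithms breaks down near every smooth point of $\bD$, exactly at the order $(\sqrt{10}-1)/2$. For arbitrary $\bD$, we obtain in its place an expansion to all orders in continuous superpositions of powers, uniform up to the crossings. We also compute the leading term, by means of intersection numbers and exit times of Brownian motion.
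\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

The potential of a complete K\"ahler-Einstein metric is often polyhomogeneous, that is, it has an expansion at infinity in powers and logarithms of a boundary defining function. This was established by Lee and Melrose \cite{LM} on strictly pseudoconvex domains, and by Rochon and Zhang \cite{RZ} on the complement of a smooth divisor. This paper treats the case left open in \cite{RZ}, that of a divisor with crossings.

Let $\bX$ be a projective manifold of dimension $n$ and let $\bD=\bD_1+\dots+\bD_\ell$ be a simple normal crossing divisor such that $L=K_{\bX}+[\bD]$ is ample. Put $X=\bX\setminus\bD$. Choose defining sections $s_j$ of the $\bD_j$, Hermitian metrics on the $[\bD_j]$ and a volume form $\Omega$ on $\bX$, and set
\[
 x_j=\frac{-1}{\log\|s_j\|^2},\qquad t_j=-\log x_j,\qquad
 \tOm=\Omega\prod_{j=1}^\ell\frac{x_j^2}{\|s_j\|^2}.
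\]
These choices can be made so that $t_j\geq1$ and $\omega=\ii\pa\db\log\tOm$ is a complete K\"ahler metric of finite volume \cite{CG}. As in \cite{RZ}, let $\Cfc(X)$ be the space of functions which are bounded together with all their covariant derivatives. We write $F=\bO(\rho)$ when $F\in\rho\,\Cfc$, and keep $O(\rho)$ for pointwise bounds. By \cite{CY,Ko,TY,Ba}, there is a unique $u\in\Cfc(X)$ such that $\omega_X=\omega+\ii\pa\db u$ is uniformly equivalent to $\omega$ and
\[
 \omega_X^n=e^u\,\tOm .
\]
The metric $\omega_X$ is K\"ahler-Einstein, with $\operatorname{Ric}\omega_X=-\omega_X$.

A \textbf{stratum} $Z$ is a connected component of $\bigcap_{j\in I}\bD_j\setminus\bigcup_{j\notin I}\bD_j$ for some set of indices $I=I(Z)$. By adjunction, the pair $(\bZ,\bZ\setminus Z)$ satisfies the same hypotheses as $(\bX,\bD)$. Hence $Z$ has a K\"ahler-Einstein metric $\omega_Z$, a potential $u_Z$ and a Laplacian $\Delta_Z=\tr_{\omega_Z}\ii\pa\db$. Throughout, we fix a stratum $Y\subset\bD_i$ of codimension one and write
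\[
 x=x_i,\qquad t=t_i,\qquad \Delta=\Delta_Y .
\]
Functions on $Y$ are extended off $Y$ by local holomorphic projections. The ambiguity is $\bO(x^N)$ for every $N$ (Lemma~\ref{flat}).

When $\bD$ is smooth, Schumacher \cite{Sch} showed that $u$ tends to $u_Y$ along $Y$. Following work of Wu \cite{Wu}, Rochon and Zhang \cite[Theorem~3]{RZ} proved in that case that $u$ is polyhomogeneous, the first correction being a topological constant times $x\log x$. Jiang and Shi \cite{JS} gave a second proof and described the set of exponents. When $\bD$ has crossings, the best result known to us is \cite[Theorem~2]{RZ}, which states that $u-u_Y=\bO(x^\nu)$ for some unspecified $\nu>0$. In the introduction of \cite{RZ}, the expectation is expressed that $u$ is still polyhomogeneous in a suitable sense.

Our first result gives the sharp rate of decay and the leading term. To a stratum $Z\subset\bY$ of dimension $k$ we attach the \textbf{slope}
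\[
 \mu(Z)=k\,\frac{\bD_i\cdot L^{k-1}\cdot\bZ}{L^k\cdot\bZ},
\]
with $\mu(Z)=0$ if $k=0$. Define numbers $m(Z)$ recursively by requiring that
\[
 \mu(S)=\sum_{Z:\;S\subset\bZ\subset\bY}m(Z)\qquad\text{for every stratum }S\subset\bY .
\]
Put $\kappa_i=\frac32$ and $\kappa_j=\frac12$ for $j\ne i$. Let $B_1,\dots,B_\ell$ be independent standard Brownian motions, and let $\tau_j$ be the first time $\sigma$ at which $t_j+B_j(\sigma)-\kappa_j\sigma$ vanishes. For a non-empty set of indices $J$, the expectation
\[
 E_J=\bbE\,\min_{j\in J}\tau_j
\]
is a universal function of $(t_j)_{j\in J}$. For example, $E_{\{j\}}=t_j/\kappa_j$.

\begin{mainthm}\label{A}
Let $S\subset\bY$ be a stratum. Near any point of $S$,
\[
 u-u_Y=-2x\sum_{Z:\;S\subset\bZ\subset\bY}m(Z)\,E_{I(Z)}+\bO(x).
\]
In particular, $u-u_Y=\bO(x|\log x|)$ along all of $\bY$. The logarithm can be dropped if and only if $\mu(Z)=0$ for every stratum $Z\subset\bY$.
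\end{mainthm}

For $S=Y$ the leading term is $\frac43\mu(Y)\,x\log x$. This agrees with the coefficient found in \cite{RZ}, where the boundary defining function is $2x$. Near a crossing with $\bD_j$ the behavior changes across the hypersurface $x_i=x_j^3$, see Example~\ref{lines}.

Our second result is an expansion to all orders. Set
\[
 \lambda(z)=\tfrac12(z-1)(z+2).
\]
Let $\Sigma$ be the set of $z$ with $\Re z\ge0$ such that $\lambda(z)$ lies in the spectrum of $-\Delta$ on $L^\infty(Y)$. Let $\cK$ be the additive semigroup generated by $\Sigma$. It is a closed subset of $\{\Re z\ge1,\ |\Im z|\le2\Re z\}$.

\begin{mainthm}\label{B}
For all $N$ and $\epsilon>0$, there are a finite union of segments $\Gamma\subset\mathbb C$, lying within distance $\epsilon$ of $\cK$, and a function $a$, holomorphic near $\Gamma$ with values in $\Cfc(Y)$, such that along all of $\bY$,
\[
 u-u_Y=\int_\Gamma x^z a(z)\,dz+\bO(x^N).
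\]
\end{mainthm}

When $Y$ is compact, $\cK$ is discrete and the proof yields a sum of residues, which is the expansion of \cite{RZ,JS} (Remark~\ref{smooth}). Our third result shows that in general the integral cannot be replaced by a finite sum. Let
\[
 z_*=\frac{\sqrt{10}-1}{2}=1.0811\ldots,\qquad\text{so that }\lambda(z_*)=\tfrac18 .
\]

\begin{mainthm}\label{C}
Let $1=z_0<z_1<\cdots$ be the numbers in $[1,z_*]$ for which $\lambda(z_k)$ is an $L^2$-eigenvalue of $-\Delta$.
\begin{itemize}
\item[(a)] There are $\phi_k\in C^\infty(Y)$ such that for every $1<N<z_*$, locally on $Y$,
\[
 u-u_Y=\tfrac43\mu(Y)\,x\log x+\sum_{z_k<N}\phi_k\,x^{z_k}+\bO(x^N),
\]
where the sum is finite.
\item[(b)] Suppose that $\mu(Z)\ne\mu(Y)$ for some stratum $Z\subset\bY$ of dimension $n-2$. Let $N>z_*$ and let $V\subset Y$ be a non-empty open set. Then over $V$, the function $u$ is not the sum of $O(x^N)$ and finitely many terms $\phi\,x^z(\log x)^k$ with $\phi\in L^\infty(V)$, $z\in\mathbb C$, $k\in\mathbb N_0$.
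\item[(c)] Suppose that $n=2$ and that $Y$ is not compact. Then there are finitely many $z_k$, and locally on $Y$ there is an asymptotic expansion
\[
 u-u_Y\sim\tfrac43\mu(Y)\,x\log x+\sum_{k}\phi_k\,x^{z_k}+x^{z_*}\sum_{k=0}^\infty a_k\,|\log x|^{-k-\frac12}
\]
with smooth coefficients. If $\bY\cdot\bY\ne0$, the $a_k$ are not all zero.
\end{itemize}
\end{mainthm}

The obstruction in (b) is seen at interior points of $Y$, so it cannot be removed by blowing up the corners of a compactification. Combining the obstructions from all strata gives the following.

\begin{maincor}\label{D}
If $u$ is polyhomogeneous on the logarithmic compactification of \cite{RZ}, then for every $Y$, all strata of $\bY$ have the same slope. In particular:
\begin{itemize}
\item[(i)] if $n\ge2$ and $\bX$ has Picard number one, then $u$ is polyhomogeneous if and only if $\bD$ is smooth;
\item[(ii)] if $n=2$ and a component of $\bD$ with non-zero self-intersection meets another component, then $u$ is not polyhomogeneous.
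\end{itemize}
\end{maincor}

Some hypothesis is needed here, since products of punctured curves have polyhomogeneous potentials. We do not decide polyhomogeneity for the remaining pairs on which all slopes agree. We also prove (c) only for surfaces.

Several of our tools come from earlier work. That $u$ is circle invariant to infinite order was observed in \cite[\S6]{RZ}, and the barrier $x\log x$ is used for smooth divisors in \cite{JS}. Shifting the contour in the Mellin transform is the standard method of \cite{Me}. Expansions of the type in Theorem~\ref{B} are modeled on the continuous asymptotics of Rempel and Schulze \cite{RS}. Direction dependent asymptotics at the corner of a product occur in the work of Mazzeo and Vasy \cite{MV}. The main new steps are a criterion for the Poisson equation on $Y$ to have a bounded solution (Proposition~\ref{poisson}), and an argument showing that a jump in the slope forces the continuous spectrum of $Y$ to contribute to $u$ (Proposition~\ref{jump}).

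In \S\ref{s1} we transfer the Monge-Amp\`ere equation to a cylinder over $Y$, and in \S\ref{s2} we obtain the sharp decay estimate. The Poisson equation is studied in \S\ref{s3} and applied in \S\ref{s4} to prove Theorem~\ref{A}. Theorem~\ref{B} is proved in \S\ref{s5}. Theorem~\ref{C} and Corollary~\ref{D} are proved in \S\ref{s6}, which ends with examples.

\numberwithin{equation}{section}
\section{Reduction to a cylinder over the divisor}\label{s1}

Our results will also be applied to the closures of the strata. We therefore allow $n=1$, and we allow each $\bD_j$ to be disconnected or empty. The letter $T$ denotes a sufficiently large constant. ``Near $\bY$'' means on the component of $\{t\ge T\}\subset\bX$ containing $\bY$.

We work in finitely many holomorphic charts, each relatively compact in a larger one, in which the $\bD_j$ are coordinate hyperplanes. A function is in $\Cfc$ if it stays bounded under any number of the vector fields $z_j\log|z_j|\,\pa_{z_j}$ (for the coordinates defining $\bD$), $\pa_{z_j}$ (for the others), and their conjugates. On the cylinder $[T,\infty)\times Y$ we add $\pa_t$ to the list for $Y$. Our metrics have bounded geometry in the quasi-coordinates of \cite{Ko,TY}. Interior elliptic estimates therefore hold uniformly, also with weights such as $e^{at}$ and $te^{at}$. The forms $dt_j$ belong to $\Cfc$.

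Near $\bY$ we write the coordinates as $(\zeta,z)$ with $\bY=\{\zeta=0\}$, and put $\theta=\arg\zeta$. A function or tensor is \textbf{negligible} if it is $\bO(e^{-Nt})$ for every $N$. We write $\equiv$ for equality up to negligible terms. For instance, $\zeta$ and $d\zeta$ are negligible.

\begin{lemma}\label{flat}
\begin{itemize}
\item[(i)] If $F\in\Cfc([T,\infty)\times Y)$, the functions $F(t,z)$ defined in two charts have negligible difference on the overlap.
\item[(ii)] If $F\in\Cfc(X)$, there is $F^\flat\in\Cfc([T,\infty)\times Y)$ with $F\equiv F^\flat(t,z)$ in every chart.
\end{itemize}
\end{lemma}
\begin{proof}
A change of coordinates has the form $z'=\Phi(\zeta,z)$, where $z_j'=z_je^{g_j(\zeta,z)}$ for the coordinates defining the other components of $\bD$. Thus $\pa_\zeta\Phi$ is a combination, with smooth coefficients, of the fields $z_j'\pa_{z_j'}$ for these coordinates and $\pa_{z_j'}$ for the others. It follows that
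\[
 F(t,\Phi(\zeta,z))-F(t,\Phi(0,z))=\int_0^1\frac{d}{d\sigma}F(t,\Phi(\sigma\zeta,z))\,d\sigma\in\zeta\,\Cfc+\overline\zeta\,\Cfc,
\]
which proves (i).

Since $e^t=-\log|\zeta|^2+(\text{smooth})$, we may use $(t,\theta,z)$ as coordinates. The space $\Cfc(X)$ is then described by $\pa_t$, $e^t\pa_\theta$ and the vector fields of $Y$. Hence $\pa_\theta^kF=\bO(e^{-kt})$ for all $k$. A periodic function of mean zero is bounded by a constant times the supremum of its $k$-th derivative. So $F$ differs from its average in $\theta$ by a negligible function. By (i), the local averages agree up to negligible terms, and we patch them with a partition of unity on $\bY$.
\end{proof}

The relation
\[
 \tOm\equiv2n\,x^2\,\frac{\ii d\zeta\wedge d\overline\zeta}{|\zeta|^2}\wedge\tOm_Y
\]
defines a volume form $\tOm_Y$ on $Y$ of the same type as $\tOm$. The potential $u_Y$ is normalized by $\omega_Y^{n-1}=e^{u_Y}\tOm_Y$, and deeper strata are treated by iteration. Set
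\[
 v=u^\flat-u_Y,\qquad \eta=\pa t,\qquad \omega_0=\omega_Y+2\ii\eta\wedge\overline\eta .
\]
Our theorems are statements about $v$. In each chart, $\omega_0$ is uniformly equivalent to $\omega$ and $\omega_X^n\equiv e^v\omega_0^n$. Applying $\ii\pa\db\log$ gives $\omega_X\equiv\omega_Y+\ii\pa\db(v-2t)$.

Let $\Theta=\ii\pa\db e^t$ be the curvature form of $[\bD_i]$. It is smooth on $\bX$, so up to a negligible error it is pulled back from $\bY$. Since $\ii\pa\db t=e^{-t}\Theta-\ii\eta\wedge\overline\eta$, we obtain
\begin{equation}\label{metric}
 \omega_X\equiv\omega_1:=\omega_0-2e^{-t}\Theta+\cH v,\qquad \omega_1^n\equiv e^v\omega_0^n,
\end{equation}
where
\[
 \cH v=e^{-t}v_t\Theta+\ii\bigl((v_{tt}-v_t)\,\eta\wedge\overline\eta+\eta\wedge\db_Yv_t+\pa_Yv_t\wedge\overline\eta+\pa_Y\db_Yv\bigr).
\]
Now $\eta$ completes a coframe of $Y$ to a coframe of $X$. So $\omega_1^n/\omega_0^n$ is a polynomial in $e^{-t}$ and the derivatives of $v$, whose coefficients are tensors on $Y$ of class $\Cfc$. Separating the linear part, we find
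\begin{equation}\label{eq}
 Pv=2e^{-t}f+Q(v)+\rho,\qquad P=\tfrac12(\pa_t^2-\pa_t)-1+\Delta,\qquad f=\tr_{\omega_Y}\Theta .
\end{equation}
Here $\rho$ is negligible, and $Q(v)$ is the sum of $e^v-1-v$ and a polynomial as above with no terms of degree less than two. After multiplying $v$ by a cut-off function of $t$ and changing $\rho$, we may assume that \eqref{eq} holds on $[0,\infty)\times Y$ and that $v$ vanishes near $t=0$. Note that
\[
 P(e^{-zt}a)=e^{-zt}(\Delta+\lambda(z))a\qquad\text{for }a\in C^\infty(Y).
\]

\section{Decay estimates for the potential}\label{s2}

Let $B$ be a uniformly elliptic operator on $[T,\infty)\times Y$ with coefficients in $\Cfc$ and no term of order zero. If $F$ is bounded above, then
\begin{equation}\label{mp}
 (B-1)F\ge0,\quad F|_{t=T}\le0\quad\Longrightarrow\quad F\le0 .
\end{equation}
Indeed, $\Lambda=C+t+\sum_{j\ne i}t_j$ is proper and $(B-1)\Lambda\le0$ for $C$ large. The ordinary maximum principle then applies to $F-\epsilon\Lambda$.

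\begin{proposition}\label{rate}
We have $v=\bO(te^{-t})$ for $t\geq T$.
\end{proposition}
\begin{proof}
We first recover the estimate of \cite[Theorem~2]{RZ}. The forms $\omega_\sigma=(1-\sigma)\omega_0+\sigma\omega_1$, $0\le\sigma\le1$, are uniformly equivalent to $\omega_0$. By \eqref{metric},
\[
 v\equiv\int_0^1\tr_{\omega_\sigma}(\omega_1-\omega_0)\,d\sigma .
\]
Thus $(B-1)v=\bO(e^{-t})$, where $B=\int_0^1\tr_{\omega_\sigma}\cH\,d\sigma$ is an operator as in \eqref{mp}. For small $\nu>0$ we have $(B-1)e^{-\nu t}\le-\frac12e^{-\nu t}$. Applying \eqref{mp} to $\pm v-Ce^{-\nu t}$ and then the elliptic estimates, we get $v=\bO(e^{-\nu t})$.

If this holds for some $0<\nu<1$, then \eqref{eq} gives $Pv=\bO(e^{-\nu't})$ with $\nu'=\min(2\nu,1)$. When $\nu'<1$ we have $\lambda(\nu')<0$, so $e^{-\nu't}$ is a barrier for $P$ and $v=\bO(e^{-\nu't})$. After finitely many steps $\nu'=1$. We then use the barrier $te^{-t}$, which satisfies $P(te^{-t})=-\frac32e^{-t}$.
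\end{proof}

Applying this and \eqref{metric} to the closure of an arbitrary stratum gives the following.

\begin{corollary}\label{product}
Let $S$ be a stratum, and let $Z\subset\bS$ be a stratum with $I(Z)=I(S)\cup\{j\}$, $j\notin I(S)$. Near $\bZ$,
\begin{align}
 \omega_S&=\omega_Z+2\ii\pa t_j\wedge\db t_j+\bO(e^{-3t_j/4}),\label{p1}\\
 dV_S&=c\,e^{-t_j}\bigl(1+O(e^{-3t_j/4})\bigr)\,dt_j\,d\theta_j\,dV_Z,\qquad c>0,\label{p2}\\
 \Delta_SF&=\Delta_ZF+O(e^{-3t_j/4}).\label{p3}
\end{align}
Here $\theta_j$ is the angle around $\bD_j$, and $F$ is any function on $Z$ whose derivatives of positive order are bounded. Moreover, on all of $S$ and for $j,k\notin I(S)$,
\begin{equation}\label{p4}
 \Delta_St_j=-\tfrac12+O(e^{-3t_j/4}),\qquad
 \langle\pa t_j,\pa t_k\rangle=\tfrac12\delta_{jk}+O(e^{-3t_j/4}).
\end{equation}
\end{corollary}

In particular, $e^{at_j}$ is in $L^1(S)$ for $a<1$ and in $L^2(S)$ for $a<\frac12$.

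\section{Bounded solutions of the Poisson equation on a stratum}\label{s3}

Let $S$ be a stratum of positive dimension. As $S$ is complete, $\Delta_S$ is essentially self-adjoint, and $\int_Sd\alpha=0$ whenever $\alpha$ and $d\alpha$ are integrable \cite{Ga}. We will use an $L^2$ maximum principle. Let $U\subset S$ be an open set whose complement has non-empty interior, and let $F\in L^2(U)$ be smooth on $\overline U$. Then
\begin{equation}\label{mp2}
 \Delta_SF\ge0\text{ in }U,\quad F\le0\text{ on }\pa U\quad\Longrightarrow\quad F\le0 .
\end{equation}
Indeed, $\max(F,0)$ extended by zero is a non-negative $L^2$ subharmonic function, hence constant \cite{Ya}.

By \eqref{p4}, for $0<a\le\frac12$ and $j\notin I(S)$,
\begin{equation}\label{lyap}
 \Delta_Se^{at_j}=-\tfrac12a(1-a)e^{at_j}+O(1).
\end{equation}

\begin{lemma}\label{ess}
The essential spectrum of $-\Delta_S$ on $L^2(S)$ is contained in $[\frac18,\infty)$.
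\end{lemma}
\begin{proof}
The function $\Lambda=1+\sum_{j\notin I(S)}e^{t_j/2}$ is proper. By \eqref{lyap}, for each $\epsilon>0$ we have $-\Delta_S\Lambda\ge(\frac18-\epsilon)\Lambda$ outside a compact set. By Barta's inequality, $-\Delta_S\ge\frac18-\epsilon$ on functions compactly supported outside that set. Removing a compact set does not change the essential spectrum \cite{DL}.
\end{proof}

In particular, $0$ is a simple isolated eigenvalue. This is the Poincar\'e inequality for such metrics, see also \cite{Au}.

\begin{definition}
A function $g\in\Cfc(S)$ is \textbf{admissible} if there is $\epsilon>0$ such that, for all $Z$ and $j$ as in Corollary~\ref{product}, we have $g=g_Z+O(e^{-\epsilon t_j})$ near $\bZ$ for some $g_Z\in\Cfc(Z)$.
\end{definition}

For such a function, replacing a coordinate defining $\bD_j$ by one of smaller modulus changes $g$ by $O(e^{-\epsilon t_j})$. Hence $g$ extends continuously to $\bS$, and its restriction to each stratum is again admissible. The mean of a function over a point is its value there.

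\begin{lemma}\label{slope}
The function $f$ of \eqref{eq} is admissible on $Y$. Its mean over a stratum $Z\subset\bY$ is $\mu(Z)$.
\end{lemma}
\begin{proof}
By repeated use of \eqref{p1}, $f$ is admissible and restricts to $\tr_{\omega_Z}\Theta$ on $Z$. If $k=\dim Z>0$, the mean is $k\int_Z\Theta\wedge\omega_Z^{k-1}/\int_Z\omega_Z^k$. The form $\omega_Z$ is a smooth representative of $2\pi c_1(L)$ plus $\ii\pa\db(u_Z-2\sum_{j\notin I(Z)}t_j)$, and the function in parentheses has bounded gradient. By Stokes' theorem, the two integrals are $(2\pi)^k$ times the intersection numbers in the definition of $\mu(Z)$.
\end{proof}

\begin{proposition}\label{poisson}
Let $g$ be admissible on $S$, with mean zero over every stratum of $\bS$, including $S$. Then $\Delta_S\psi=g$ for some $\psi\in\Cfc(S)$.
\end{proposition}
\begin{proof}
We use induction on $\dim S$, the case of a point being trivial. By Lemma~\ref{ess}, there is a smooth solution $\psi\in L^2(S)$. By the elliptic estimates, it suffices to show that $\psi$ is bounded.

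For a set $J$ of indices outside $I(S)$, put $\Lambda_J=1+\sum_{k\in J}e^{t_k/4}\in L^2(S)$. By \eqref{lyap},
\[
 \Delta_S\Lambda_J\le-\tfrac3{32}\Lambda_J+C,\qquad|\pa\Lambda_J|\le C\Lambda_J .
\]
When $J$ contains all indices outside $I(S)$, we have $\Delta_S\Lambda_J\le-1$ outside a compact set. Then \eqref{mp2} gives
\begin{equation}\label{growth}
 |\psi|\le C\Lambda_J .
\end{equation}
We show that if \eqref{growth} holds for $J$ and $j\in J$, then it holds for $J'=J\setminus\{j\}$. Removing the indices one at a time then proves the proposition.

Let $U=\{t_j>T\}\subset S$, with $T$ so large that $\Delta_St_j\le-\frac14$ on $U$. Outside $U$ there is nothing to prove. By the inductive hypothesis, the equation $\Delta_Z\psi_Z=g_Z$ has a solution in $\Cfc(Z)$ on each stratum $Z\subset\bS$ with $I(Z)=I(S)\cup\{j\}$. Extend these solutions to a bounded function $\psi_j$ on $\overline U$, using a partition of unity. By Lemma~\ref{flat}(i) and \eqref{p3}, for all small $\delta>0$,
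\[
 |\Delta_S(\psi-\psi_j)|\le Ce^{-\delta t_j}\quad\text{in }U .
\]
Fix $\delta$ so small that, in addition,
\[
 \Delta_S(e^{-\delta t_j}\Lambda_{J'})\le e^{-\delta t_j}\bigl(-\tfrac3{32}\Lambda_{J'}+C+C\delta\Lambda_{J'}\bigr)\le Ce^{-\delta t_j}.
\]
On $U$ we have $\Delta_Se^{-\delta t_j}\ge\frac\delta4e^{-\delta t_j}$. So for $A$ large, the function
\[
 b=e^{-\delta t_j}\Lambda_{J'}+A(1-e^{-\delta t_j})
\]
satisfies $\Delta_Sb\le-e^{-\delta t_j}$ in $U$. On $\pa U$, \eqref{growth} gives $|\psi-\psi_j|\le C\Lambda_{J'}\le C'b$. By \eqref{mp2}, $|\psi-\psi_j|\le C''b\le C'''\Lambda_{J'}$ in $U$, as required.
\end{proof}

\section{Uniform asymptotics at the crossings}\label{s4}

We have $P(e^{-t}w)=e^{-t}\cL w$, where
\[
 \cL=\tfrac12\pa_t^2-\tfrac32\pa_t+\Delta .
\]
By \eqref{p4}, on functions of $t_1,\dots,t_\ell$ this operator is modeled on
\[
 \cD=\sum_j\bigl(\tfrac12\pa_{t_j}^2-\kappa_j\pa_{t_j}\bigr).
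\]
The function $E_J$ is the expected exit time from the positive orthant of the diffusion generated by $\cD$, so $\cD E_J=-1$. Using the same Brownian path for different starting points, we see that $\tau_j$ is increasing in $t_j$. Since $\bbE\tau_j=t_j/\kappa_j$, this gives
\begin{equation}\label{E1}
 0\le E_J\le\min_{j\in J}t_j/\kappa_j,\qquad0\le\pa_{t_j}E_J\le1/\kappa_j .
\end{equation}
By interior estimates, all derivatives of $E_J$ of positive order are bounded where the variables are at least $1$.

The Laplace transform of the hitting time is
\[
 \bbE\,e^{a\tau_j}=\exp\Bigl(t_j\bigl(\kappa_j-\sqrt{\kappa_j^2-2a}\,\bigr)\Bigr),\qquad a\le\kappa_j^2/2 .
\]
Let $J$ be non-empty with $i\notin J$, and let $k\notin J$; we allow $k=i$. The function $h=E_J-E_{J\cup\{k\}}$ satisfies $\cD h=0$. For every $j\in J$,
\[
 0\le h\le\bbE(\tau_j-\tau_k)_+\le8\,\bbE e^{\tau_j/8}\,\bbE e^{-\tau_k/8}\le8\,e^{t_j/2-t_k/16}.
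\]
By interior estimates again, where the variables are at least $1$,
\begin{equation}\label{E2}
 |\pa^\alpha h|\le C_\alpha\exp\bigl(\tfrac12\min_{j\in J}t_j-\tfrac1{16}t_k\bigr)\qquad\text{for all }\alpha .
\end{equation}

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,T]$ and $\chi=1$ on $[T+1,\infty)$. Let $S\subset\bY$ be a stratum and let $J$ be disjoint from $I(S)$. A \textbf{$J$-cut-off} on $S$ is a function $\beta=c\prod_{j\in J}\chi(t_j)$, where $c\in\{0,1\}$ is locally constant on $\{t_j\ge T\text{ for all }j\in J\}\subset\bS$. Its restriction to a stratum $S'\subset\bS$ is a $(J\setminus I(S'))$-cut-off. On the support of $d\beta$, some $t_j$ with $j\in J$ is at most $T+1$. Therefore, by \eqref{E1}, the derivatives of positive order of $\beta E_J$ and $\beta E_{J\cup\{i\}}$ are bounded for $t\ge T$.

\begin{lemma}\label{cutoff}
Let $\beta$ be a $J$-cut-off on $S$, with $J\neq\emptyset$.
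\begin{itemize}
\item[(i)] If $S=Y$, then $\cL(\beta E_{J\cup\{i\}})=\Delta(\beta E_J)+O(e^{-t/16})$ for $t\ge T$.
\item[(ii)] The function $\Delta_S(\beta E_J)$ is admissible. Its restriction to a stratum $S'\subset\bS$ is the constant $-\beta|_{S'}$ if $J\subset I(S')$. Otherwise it is $\Delta_{S'}(\beta E_{J\setminus I(S')})$, which has mean zero.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $h=E_J-E_{J\cup\{i\}}$. By \eqref{p4}, $\cL(\beta h)-\beta\cD h$ is a combination of $h$ and its derivatives with coefficients $O(\exp(-\frac34\min_Jt_j))$. Since $\cD h=0$, the claim follows from \eqref{E2}.

For (ii), it suffices by iteration to treat $S'$ with $I(S')=I(S)\cup\{k\}$. If $k\notin J$, apply \eqref{p3}. If $J=\{k\}$, then $E_J=2t_k$ and we apply \eqref{p4}. In the remaining case, $J'=J\setminus\{k\}$ is non-empty and we put $h=E_{J'}-E_J$. Where $t_k\ge T+1$, the argument for (i) gives $\Delta_S(\beta h)=O(e^{-t_k/16})$. The only additional terms have coefficients $O(e^{-3t_k/4})$ and involve derivatives of $h$ of positive order, which are bounded. We then apply \eqref{p3} to $\beta E_{J'}$. The vanishing of the mean follows from Stokes' theorem.
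\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For a stratum $Z\subset\bY$, put $J(Z)=I(Z)\setminus\{i\}$. Let $\chi_Z$ be the $J(Z)$-cut-off on $Y$ which equals $1$ on $\bZ$ and vanishes on the other components of $\bY\cap\bigcap_{j\in J(Z)}\bD_j$. In particular, $\chi_Y=1$. Consider
\[
 g=f-\mu(Y)+\sum_{Z\ne Y}m(Z)\,\Delta(\chi_ZE_{J(Z)}).
\]
By Lemmas~\ref{slope} and~\ref{cutoff}, $g$ is admissible. Its mean over a stratum $S\subset\bY$ is
\[
 \mu(S)-\mu(Y)-\sum_{Z\ne Y,\ S\subset\bZ}m(Z)=0,
\]
because $m(Y)=\mu(Y)$. Proposition~\ref{poisson} provides $\psi\in\Cfc(Y)$ with $\Delta\psi=g$. Define
\[
 w=2\psi-2\sum_{Z\subset\bY}m(Z)\,\chi_ZE_{I(Z)}.
\]
By \eqref{E1}, $w=O(t)$. Since $\cL E_{\{i\}}=-1$, Lemma~\ref{cutoff}(i) gives
\[
 \cL w=2g+2\mu(Y)-2\sum_{Z\ne Y}m(Z)\,\Delta(\chi_ZE_{J(Z)})+O(e^{-t/16})=2f+O(e^{-t/16}).
\]
By Proposition~\ref{rate}, $Q(v)=\bO(t^2e^{-2t})$. Thus \eqref{eq} yields
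\[
 P(v-e^{-t}w)=O(e^{-17t/16}).
\]
The function $b=2e^{-t}-e^{-17t/16}$ is comparable to $e^{-t}$. It satisfies $Pb=-\lambda(\frac{17}{16})e^{-17t/16}$, and $\lambda(\frac{17}{16})>0$. By \eqref{mp}, $|v-e^{-t}w|\le Cb$. Since $\cL w\in\Cfc$, we also have $P(v-e^{-t}w)=\bO(e^{-t})$. The elliptic estimates then give $v=e^{-t}w+\bO(e^{-t})$.

Now let $p\in S$. If $S\subset\bZ$, then $\chi_Z=1$ near $p$. Otherwise, near $p$, either $\chi_Z=0$ or some $t_j$ with $j\in J(Z)$ is bounded, and in both cases $\chi_ZE_{I(Z)}=\bO(1)$. This proves the formula of the theorem.

If all slopes vanish, so do all $m(Z)$, and $v=\bO(x)$. Conversely, keep $t$ fixed and let $t_j\to\infty$ for $j\in J(S)$. Each $E_{I(Z)}$ in the formula tends to $\frac23t$, so the leading term tends to $\frac43\mu(S)\,x\log x$. Hence $v=O(x)$ forces $\mu(S)=0$.
\end{proof}

\section{Full asymptotics of the K\"ahler-Einstein potential}\label{s5}

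We regard $\Delta$ as a closed operator on $L^\infty(Y)$, with domain $\{a\in L^\infty:\Delta a\in L^\infty\}$.

\begin{lemma}\label{res}
The set $\Sigma$ is closed, contains $1$, and lies in the region
\[
 (\Im z)^2\le(\Re z-1)(\Re z+2).
\]
On $\{\Re z>0\}\setminus\Sigma$, the operators $R(z)=(\Delta+\lambda(z))^{-1}$ form a holomorphic family acting on $\Cfc(Y)$. This family is uniformly bounded where $\Re\lambda(z)\le-1$.
\end{lemma}
\begin{proof}
The constants show that $1\in\Sigma$. The complement of the stated region is $\{\Re\lambda(z)<0\}$. There, $\Delta+\lambda$ is injective on $L^\infty\subset L^2$. Since the heat semigroup is a contraction on $L^\infty$, the operator $-\int_0^\infty e^{\lambda\sigma}e^{\sigma\Delta}d\sigma$ is an inverse of norm at most $1/|\Re\lambda|$. Finally, $R(z)$ commutes with $\Delta$, and by the elliptic estimates the seminorms $\|\Delta^ka\|_\infty$ define $\Cfc(Y)$.
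\end{proof}

It follows that $\cK$ lies in the sector given in the introduction, and that $\cK\cap\{\Re z\le N\}$ is compact for each $N$. Let $\cK_\epsilon$ be the open $\epsilon$-neighborhood of $\cK$.

For $\Re z<1$, define the $\Cfc(Y)$-valued holomorphic functions
\[
 \hv(z)=\int_0^\infty e^{zt}v\,dt,\qquad H(z)=\int_0^\infty e^{zt}Pv\,dt .
\]
Since $v$ vanishes near $t=0$, we have
\begin{equation}\label{mellin}
 (\Delta+\lambda(z))\hv(z)=H(z),\qquad v=\frac1{2\pi\ii}\int_{\Re z=1/2}e^{-zt}\,\hv(z)\,dz .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
For $N\in\mathbb N$, let $\cP_N$ be the space of functions or tensors $F$ on $[0,\infty)\times Y$ such that for every $0<\epsilon<\frac14$,
\[
 F=\int e^{-zt}\,d\mathbf m(z)+\bO(e^{-(N-\epsilon)t}).
\]
Here $\mathbf m$ is a $\Cfc(Y)$-valued measure, of finite variation in each seminorm, with compact support in $\cK_\epsilon$. Such an integral is $\bO(e^{-(1-\epsilon)t})$, and the product of two of them corresponds to the convolution of the measures. Since $\cK+\cK\subset\cK$, we have $\cP_N\cdot\cP_N\subset\cP_{N+1}$. Moreover, $\cP_N$ contains $e^{-t}$ and all negligible functions. It is stable under differentiation and under multiplication by $\Cfc(Y)$.

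By Proposition~\ref{rate}, $v\in\cP_1$. Assume that $v\in\cP_N$. Expanding $e^v$ to order $N$ in \eqref{eq}, we see that $Pv\in\cP_{N+1}$. Given $\epsilon$, write
\[
 Pv=\int e^{-zt}d\mathbf m(z)+r,\qquad r=\bO(e^{-(N+1-\epsilon)t}).
\]
Then
\[
 H(z)=\int\frac{d\mathbf m(z')}{z'-z}+\int_0^\infty e^{zt}r\,dt ,
\]
and the right side is holomorphic on $\{\Re z<N+1-\epsilon\}\setminus\supp\mathbf m$. Because $Pv$ vanishes near $t=0$, the function $(-z)^kH(z)$ is the transform of $\pa_t^kPv$, so it is given by a formula of the same kind. Thus $H$ decays faster than any power of $|\Im z|$ in the strip $\frac12\le\Re z\le c$, where $c=N+1-2\epsilon$. By Lemma~\ref{res}, $R(z)H(z)$ is holomorphic in this strip off $\Sigma\cup\supp\mathbf m$, has the same decay, and equals $\hv(z)$ on $\Re z=\frac12$.

Cover the compact set $(\Sigma\cup\supp\mathbf m)\cap\{\Re z\le c\}$ by finitely many open squares with closures in $\cK_{2\epsilon}$, and let $W$ be their union. Apply Cauchy's theorem to \eqref{mellin} on the strip with $W$ removed. The part of the line $\Re z=c$ outside $W$ contributes $\bO(e^{-ct})$. Hence, with $\Gamma=\pa W\cap\{\Re z\le c\}$ suitably oriented,
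\[
 v=\frac1{2\pi\ii}\int_\Gamma e^{-zt}R(z)H(z)\,dz+\bO(e^{-ct}).
\]
This shows that $v\in\cP_{N+1}$. By induction, the last formula holds for all $N$ and all small $\epsilon$, which proves the theorem.
\end{proof}

\begin{remark}\label{smooth}
If $Y$ is compact, then $\Sigma$ and $\cK$ are discrete subsets of $[1,\infty)$ and $R(z)$ is meromorphic. The same induction can then be run with finite sums of terms $\phi\,t^ke^{-zt}$, $z\in\cK$, in place of the integrals. At each step $H$ is meromorphic, so the integral over $\Gamma$ is a sum of residues. This gives the polyhomogeneous expansion of \cite{RZ}, with the exponents of \cite{JS}.
\end{remark}

\section{Breakdown of the polyhomogeneous expansion}\label{s6}

We now work in $L^2(Y)$ and write $A=-\Delta$. By \eqref{eq} and Proposition~\ref{rate},
\begin{equation}\label{H}
 H(z)=\frac{2f}{1-z}+H_1(z),
\end{equation}
where $H_1$ is holomorphic for $\Re z<2$ with values in $\Cfc(Y)$. As in \S\ref{s5}, $H$ decays rapidly in closed vertical strips in this half-plane. For $\Re z>0$, we have $\lambda(z)\in[0,\infty)$ only if $z\in[1,\infty)$. So by Lemma~\ref{ess}, the formula
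\[
 \hv(z)=(\lambda(z)-A)^{-1}H(z)
\]
continues $\hv$ meromorphically, with values in $L^2(Y)$, to $\{0<\Re z<2\}\setminus[z_*,2)$. The same holds for every $\Delta^k\hv$.

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Move the contour in \eqref{mellin} to a line $\Re z=N'$ which contains no pole, with $N<N'<z_*$. The new integral, and its images under all $\pa_t^l\Delta^k$, are $O(e^{-N't})$ in $L^2(Y)$. By elliptic regularity, the integral is $\bO(x^{N'})$ locally on $Y$. The poles at the $z_k>1$ are at most simple. At $z=1$, since $\lambda'(1)=\frac32$ and $f$ has mean $\mu(Y)$, the leading part of $\hv$ is $-\frac43\mu(Y)(1-z)^{-2}$. This contributes $-\frac43\mu(Y)te^{-t}=\frac43\mu(Y)\,x\log x$.
\end{proof}

To prove (b), we must show that the cut $[z_*,2)$ is really present. Its effect is governed by the non-explicit function $H_1$. However, we can continue a suitable pairing analytically from the cut to $z=1$, where the explicit term in \eqref{H} dominates. On a hyperbolic surface, this pairing is essentially that of $H$ with an Eisenstein series.

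\begin{proposition}\label{jump}
Let $V\subset Y$ be a non-empty open set. Suppose that $\hv|_V$, defined for non-real $z$, extends holomorphically with values in $L^2(V)$ to a neighborhood of some point $z'\in(z_*,\frac43)$. Then $\mu(Z)=\mu(Y)$ for every stratum $Z\subset\bY$ of dimension $n-2$.
\end{proposition}
\begin{proof}
\textbf{Step 1:} $\hv$ is holomorphic near $z'$ with values in $L^2(Y)$.

Use $\lambda$ as a local coordinate, and put $\lambda'=\lambda(z')$. Choose $r>0$ so small that $\hv|_V$ is holomorphic for $|\lambda-\lambda'|<r$ and
\[
 H=\sum_kH^{(k)}(\lambda-\lambda')^k,\qquad\|H^{(k)}\|_{L^2}\le C(2r)^{-k}.
\]
Let $\Pi$ be the spectral projection of $A$ for the interval $(\lambda'-r,\lambda'+r)$, and set
\[
 h=\sum_k(A-\lambda')^k\,\Pi H^{(k)}.
\]
The operator $\bigl((\lambda-\lambda')^k-(A-\lambda')^k\bigr)(\lambda-A)^{-1}\Pi$ is polynomial in $\lambda$, with norm at most $kr^{k-1}$ on the disc $|\lambda-\lambda'|<r$. Also, $(\lambda-A)^{-1}(1-\Pi)$ is holomorphic on this disc. Therefore $\hv-(\lambda-A)^{-1}h$ is holomorphic there, and it suffices to show that $h=0$.

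For $\varphi\in L^2(V)$, the function $\langle(\lambda-A)^{-1}h,\varphi\rangle$ is holomorphic on the disc. It is the Stieltjes transform of a measure carried by $(\lambda'-r,\lambda'+r)$, so that measure vanishes. Consequently $F(\sigma,\cdot)=\cosh(\sigma\sqrt A)h$ vanishes on $\mathbb R\times V$. But $F$ solves the elliptic equation $(\pa_\sigma^2+\Delta)F=0$ on the connected manifold $\mathbb R\times Y$. By unique continuation \cite{Ar}, $F=0$, and so $h=0$.

\smallskip
\textbf{Step 2:} an identity between $H$ and $\hv$.

Let $I(Z)=\{i,j\}$. For $s$ in the rectangle $0<\Re s<1$, $0<\Im s<1$, put
\[
 z=z(s)=-\tfrac12+\sqrt{\tfrac94+s(1-s)},\qquad\text{so that }\lambda=\lambda(z)=\tfrac12s(1-s).
\]
Then $1\le\Re z<\frac32$, and $z$ is real only on the segment $\Re s=\frac12$. The image of this segment contains $(z_*,\frac43)$. Define
\[
 e_s=\chi_Z\,e^{st_j},\qquad q_s=(\Delta+\lambda)e_s .
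\]
By \eqref{p4}, $|q_s|\le Ce^{(\Re s-3/4)t_j}\le Ce^{t_j/4}$. Thus $q_s$ is holomorphic and bounded in $L^2(Y)$, while $e_s$ is holomorphic in $L^1(Y)$. The function
\[
 G(s)=\int_YH(z)\,e_s\,dV_Y-\int_Y\hv(z)\,q_s\,dV_Y
\]
is therefore holomorphic on the rectangle off the segment $\Re s=\frac12$. By Step~1, it is also holomorphic near one point of this segment.

For $\Re s<\frac12$, both $e_s$ and $\Delta e_s$ are in $L^2$. Then $e_s$ is in the domain of $A$, and $G(s)=0$ by self-adjointness. By analytic continuation, $G$ also vanishes on the right half of the rectangle. By continuity, $G(s)=0$ for real $s=1-\delta$ with $\delta>0$ small.

\smallskip
\textbf{Step 3:} the limit $\delta\to0$.

In this limit $z-1\sim\delta/3$. Let $\overline H$ be the mean of $H(z)$ over $Y$. Then $\hv=\overline H/\lambda+\hv^\perp$, and by the spectral gap,
\[
 \|\hv^\perp\|_{L^2}\le C\|H\|_{L^2}=O(\delta^{-1}).
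\]
By Stokes' theorem, $\int q_s=\lambda\int e_s$. So $G(s)=0$ becomes
\[
 \int_Y(H-\overline H)\,e_s\,dV_Y=\int_Y\hv^\perp q_s\,dV_Y=O(\delta^{-1}).
\]
By \eqref{H}, $H-\overline H=2(f-\mu(Y))/(1-z)+O(1)$ uniformly on $Y$. By \eqref{p2}, $\|e_s\|_{L^1}=O(\delta^{-1})$. It follows that
\[
 \int_Y(f-\mu(Y))\,e_s\,dV_Y=O(1).
\]
On the other hand, \eqref{p2} and Lemma~\ref{slope} show that this integral equals
\[
 c'\,\frac{\mu(Z)-\mu(Y)}{\delta}+O(1)
\]
for some $c'>0$. Hence $\mu(Z)=\mu(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
If $u$ had such an expansion over $V$, so would $v$. Then $\hv|_V$ would extend meromorphically to $\Re z<N$, with finitely many poles. For non-real $z$ in the common domain, this extension would agree with $(\lambda(z)-A)^{-1}H(z)|_V$, by the identity theorem. Proposition~\ref{jump}, applied at a point of $(z_*,\min(N,\frac43))$ which is not a pole, gives a contradiction.
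\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(c)]
Here $Y$ is a hyperbolic surface of finite area, with Laplace-Beltrami operator $2\Delta$. We use the classical fact that the resolvent $(2\Delta+s(1-s))^{-1}$ continues meromorphically from $\Re s>\frac12$ to $\mathbb C$, as an operator from $L^2_{\mathrm{comp}}$ to $L^2_{\mathrm{loc}}$; see \cite{Mu}. In particular, eigenvalues of $A$ do not accumulate at $\frac18$.

Apply this resolvent to a compactly supported function and separate variables in a cusp, with height function $y$. The result is a multiple of $y^{1-s}$ plus non-zero Fourier modes which decay exponentially in $y$, and it is determined by its values on one horocycle. Since $y^{1-s}$ is integrable for $\Re s>0$, the resolvent is meromorphic near $s=\frac12$ from $L^2_{\mathrm{comp}}$ to $L^1$. By transposition, it is meromorphic there from $L^\infty$ to $L^2_{\mathrm{loc}}$.

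When $\lambda(z)=\frac12s(1-s)$, we have $(s-\frac12)^2=(z_*-z)(z_*+z+1)$. Thus on a small disc around $z_*$, slit along $[z_*,\infty)$,
\[
 \hv(z)=\sum_{k\ge-2}\hv_k\,(z_*-z)^{k/2}.
\]
The series converges in $C^\infty(Y)$ by elliptic regularity. It starts at $k=-2$ because $\|\hv(z)\|_{L^2}\le C/|\Im z|$.

Move the contour in \eqref{mellin} to $\Re z=z_*+\epsilon$, with a loop around $[z_*,z_*+\epsilon]$. The vertical part contributes $\bO(x^{z_*+\epsilon})$ locally on $Y$, and the poles below $z_*$ contribute as in (a). By Hankel's formula and Watson's lemma, the loop has the asymptotic expansion
\[
 e^{-z_*t}\sum_{k\ge-2}\frac{\hv_k}{\Gamma(-k/2)}\,t^{-k/2-1}.
\]
The terms with even $k\ge0$ vanish. The coefficient $\hv_{-2}$ lies in $L^2$ and is annihilated by $A-\frac18$, so it vanishes unless $z_*$ is one of the $z_k$. This gives the stated expansion, with $a_k=\hv_{2k-1}/\Gamma(\frac12-k)$.

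If all $a_k$ vanish, then $\hv$ is meromorphic in $z$ near $z_*$, locally on $Y$. Proposition~\ref{jump} then shows that $\mu(Y)=\bY\cdot\bY/(L\cdot\bY)$ equals the slope of a point, which is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
By the definition in \cite[\S2]{RZ}, the coefficients in the expansion of a polyhomogeneous function at a boundary hypersurface are themselves polyhomogeneous. By Proposition~\ref{rate} and induction, $u_S$ is therefore polyhomogeneous for every stratum $S$.

Let $Z'\subset\bZ$ be strata of $\bY$ with $\dim Z'=\dim Z-1$. Let $S$ be the stratum with $I(S)=I(Z)\setminus\{i\}$ whose closure contains $Z$. The slopes of $Z$ and $Z'$ are the same whether they are computed in $\bS$ or in $\bX$. So Theorem~\ref{C}(b), applied to $(\bS,\bS\setminus S)$ along $Z$, gives $\mu(Z')=\mu(Z)$. Every stratum of $\bY$ is joined to $Y$ by a chain of such pairs, which proves the first assertion.

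In case (i), $\bD_i$ is numerically equivalent to $cL$ for some $c>0$, so $\mu(Z)=c\dim Z$. The slopes thus differ as soon as $\bD_i$ meets another component. The converse is \cite[Theorem~3]{RZ}. In case (ii), the curve has non-zero slope and the crossing point has slope zero.
\end{proof}

\begin{example}
Let $\bX=\mathbb{CP}_n$ with $n\ge2$, and let $\bD$ be reducible of degree $d\ge n+2$. Put $c=\deg\bD_i/(d-n-1)$, so that $\mu(Z)=c\dim Z$. Theorem~\ref{C}(b) applies to every component of $\bD$. We have $m(Y)=(n-1)c$, while $m(Z)=-c$ if $\dim Z=n-2$ and $m(Z)=0$ on deeper strata. Hence, near a point of a stratum $S\subset\bY$,
\[
 u-u_Y=-2c\,x_i\Bigl(\tfrac23(n-1)t_i-\sum_{j\in I(S)\setminus\{i\}}\bbE\min(\tau_i,\tau_j)\Bigr)+\bO(x_i).
\]
\end{example}

\begin{example}\label{lines}
For four general lines in $\mathbb{CP}_2$ and $i=1$, the previous formula near $\bD_1\cap\bD_2$ reads
\[
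 u-u_Y=-2x_1\,\bbE(\tau_1-\tau_2)_++\bO(x_1).
\]
The variable $\tau_j$ has mean $t_j/\kappa_j$ and variance $t_j/\kappa_j^3$, and it obeys the central limit theorem as $t_j\to\infty$. Approach the crossing along $x_2=x_1^\gamma$. For $0<\gamma<\frac13$ we get
\[
 u-u_Y\sim\tfrac43(1-3\gamma)\,x_1\log x_1,
\]
whereas for $\gamma>\frac13$ we get $u-u_Y=O(x_1)$. For $\gamma=\frac13$, the difference $\tau_1-\tau_2$ has mean zero and variance $\frac{80}{27}t_1$, so that
\[
 u-u_Y\sim-2\sqrt{\frac{40}{27\pi}}\;x_1\,|\log x_1|^{1/2}.
\]
\end{example}

\end{document}
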